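# Covering Random Effects via Uniform Priors on Variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-sample frequency guarantees for Bayesian intervals in Normal mixed models, when the $d$ variance parameters have a uniform prior and the posterior is proper. For any linear combination of fixed and random effects, the one-sided credible limit with posterior tail probability $\alpha$ fails with frequency at most $2\exp\{-L^2/(2L+16d)\}$, where $L=\log(1/\alpha)$, and at most $2\alpha(eL/d)^{2d}$ if $L>d$. The bounds hold for every sample size, every design and every true parameter, including those on the boundary. For $d\ge2$ the first bound is sharp apart from absolute constants, and a power of $L$ is needed in the second. Using the residuals to choose the target from $N$ candidates costs only a power of $\log N$.

The case $d=1$ contains Stein's harmonic prior for the two-level model with arbitrary unequal variances and covariates. Among priors $\prod_j A_j^{c-1}$ on variance components, a guarantee of this kind holds for all $d$ if and only if $c\ge1$. Uniform, half-Cauchy and exponential priors on standard deviations can have coverage tending to zero with three components.

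## 1. Introduction

The basic setting for interval estimation of random effects is the two-level Normal model
$$
y_i\mid\theta_i\overset{ind}{\sim}N[\theta_i,V_i],\qquad \theta_i\mid\beta,A\overset{ind}{\sim}N[x_i'\beta,A],\qquad i=1,\dots,k. \tag{1}
$$
The $V_i$ are known, and $\beta\in\mathbb R^r$ and $A\ge0$ are unknown. An interval for $\theta_i$ is judged by its Level-2 coverage (Morris, 1983), the probability that it contains $\theta_i$ when both levels are random and $\beta$ and $A$ are fixed.

Morris and Tang (2011) give $\beta$ and $A$ flat priors, which induces Stein's harmonic prior (SHP) on the random effects. They form intervals from two posterior moments, computed exactly or by adjustment for density maximization (ADM). In simulations with equal variances, and for ADM with one unequal variances design, coverage was close to or above 95%. Maximum likelihood intervals, in contrast, can cover less than half the time whatever their nominal level. That paper leaves open what happens for other designs, and which priors on variances give good coverage. Both questions also arise in models with crossed factors, several levels or random slopes, where designs are far too varied to be checked by simulation.

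The theory for such intervals is mostly asymptotic. Datta, Ghosh, Smith and Lahiri (2002), Chatterjee, Lahiri and Li (2008) and Yoshimori and Lahiri (2014) obtain higher-order coverage accuracy, and Sen, Hirose and Lahiri (2025) derive matching priors for (1). These expansions need regular designs with many units, and a variance that stays away from zero. Finite-sample results exist for specially constructed non-Bayesian procedures, such as those of Syring, Miguez and Niemi (2022) for two variance components and of Ekvall and Bottai (2025) for the variance parameters. For credible intervals, the closest finite-sample results known to us are the coverage bounds of Zhang and Woodroofe (2003) and Marchand and Strawderman (2006). They concern a restricted scalar parameter that has a pivot. An unbalanced mixed model generally has no such pivot.

We show that the flat prior has a frequency guarantee in every Normal model whose covariance is affine in $d$ parameters ranging over a convex set. Let $Q(y)$ be the upper credible limit with tail probability $\alpha$ for a linear combination $\eta$ of fixed and random effects. Theorem 1 gives
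$$
\Pr\{\eta>Q(y)\}\le 2\alpha\Big(\frac{e\log(1/\alpha)}{d}\Big)^{2d}\qquad(\alpha<e^{-d}), \tag{2}
$$
together with a bound for all $\alpha$. The right side does not involve the sample size, the design or the true parameters. The variance components need not even be identified. Thus one recalibration of $\alpha$, depending only on $d$, turns credible intervals into confidence intervals in all these models at once.

Theorem 1 also allows the target to be selected after seeing the data. Gelman, Hill and Yajima (2012) argue that multilevel posteriors seldom need multiplicity corrections. That is exact on average over a proper prior, but not for fixed variances. We find that for fixed variances the Bonferroni factor $N$ can be replaced by a factor of order $(\log N)^d$.

The proof contracts the prior toward the true parameter. Hartigan (2004) used convexity about the true value to bound the risk of uniform priors on a Normal mean. For covariances, the contraction acts on the marginal likelihood as the Ornstein–Uhlenbeck operator. Borell's (1982) reverse hypercontractivity inequality for that operator is free of the dimension, and this is why the design disappears from (2).

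Section 2 proves the coverage theorem and a sharp bound for posterior variances. Section 3 shows that the dependence on $d$ and $N$ cannot be removed, so that nominal coverage itself is false in this generality. Section 4 shows that power priors with more weight near zero than the flat prior lose the guarantee altogether.

## 2. Contraction Toward the True Variances

### 2.1 The Model and Its Priors

The data $y\in\mathbb R^k$ and the targets $\eta_1,\dots,\eta_N$ satisfy
$$
y=X\beta+\varepsilon,\qquad \eta_j=a_j'\beta+\xi_j,\qquad (\varepsilon,\xi)\sim N[0,\Omega(\psi)]. \tag{3}
$$
The $a_j$ are known, and $X$ is a known matrix of full column rank $r<k$, with $r=0$ allowed. There are three assumptions.

1. *Covariance.* The parameter $\psi$ ranges over a convex set $K\subset\mathbb R^d$ with nonempty interior. The matrix $\Omega(\psi)$ is affine in $\psi$ and nonnegative definite on $K$, and $\operatorname{Cov}(\varepsilon)$ is positive definite on $K$.

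2. *Prior.* The prior is $d\beta\,\pi(\psi)\,d\psi$, and for some $D\ge d$,
$$
\pi\{t\psi+(1-t)\psi'\}\ge t^{D-d}\pi(\psi)\qquad(\psi,\psi'\in K,\ 0<t<1). \tag{4}
$$

3. *Propriety.* The posterior distribution $\Pi(\cdot\mid y)$ is proper for almost every $y$.

The flat prior satisfies (4) with $D=d$. The prior $\prod_jA_j^{c-1}$ on $[0,\infty)^d$ satisfies it with $D=cd$ when $c\ge1$. Model (1) with SHP has $D=1$, and is proper for $k\ge r+3$.

Also included are nested and crossed variance components, unknown residual variances, and unstructured covariance matrices of random coefficients, as in Everson and Morris (2000). A target may be a random effect, a contrast, a regression coefficient or a future observation.

For $0<\alpha<1$ the upper credible limit is
$$
Q_j(y)=\inf\{x:\Pi(\eta_j>x\mid y)\le\alpha\}.
$$
Lower limits are obtained from the targets $-\eta_j$. From now on the true values $\beta$ and $\psi_0\in K$ are fixed and arbitrary, and $\Pr$ and $E$ refer to them unless a subscript says otherwise.

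### 2.2 Removing the Regression

Choose a $k\times(k-r)$ matrix $F$ with $F'X=0$, scaled so that under $\psi_0$ the residual vector $w=F'y$ has the standard Normal distribution $\gamma$. Choose $l_j$ with $X'l_j=a_j$, and put
$$
e_j=\eta_j-l_j'y-b_j'w,\qquad b_j=\operatorname{Cov}_{\psi_0}(w,\ \eta_j-l_j'y).
$$
Under $\psi_0$, the variable $e_j$ is the error of the best linear unbiased predictor. It is $N[0,\tau_j^2]$ and independent of $w$. We allow $\tau_j=0$, and write $g_j(x)=\Pr(e_j>x)$.

Keep $F$, $l_j$ and $b_j$ fixed as $\psi$ varies. Then $(w,e)$ is a fixed linear function of $(\varepsilon,\xi)$. Its law $\Pr_\psi$ is therefore centered Normal, with a covariance that is affine in $\psi$.

The vector $y$ is in one-to-one linear correspondence with $(\hat\beta,w)$, where $\hat\beta=\beta+(X'X)^{-1}X'\varepsilon$. Given $(\psi,\varepsilon,\xi)$, Lebesgue measure for $\beta$ is Lebesgue measure for $\hat\beta$. So the joint measure of $(\hat\beta,\psi,w,e)$ factors as $d\hat\beta\times\pi(\psi)\,d\psi\,\Pr_\psi(dw,de)$, and the posterior of $(\psi,e)$ depends on $y$ only through $w$. In particular there are functions $x_j(w)$ with
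$$
\{\eta_j>Q_j(y)\}=\{e_j>x_j(w)\},\qquad \Pi\{e_j>x_j(w)\mid w\}\le\alpha. \tag{5}
$$

Let $\ell_\psi(w)$ be the density of $w$ under $\psi$, relative to $\gamma$. Define
$$
m(w)=\int_K\ell_\psi(w)\pi(\psi)\,d\psi,\qquad
M_j(w)=\int_K\ell_\psi(w)\,{\Pr}_\psi(e_j\ge0\mid w)\,\pi(\psi)\,d\psi .
$$
Propriety gives $0<m<\infty$ almost everywhere. Every $\Pr_\psi$ is unchanged by $(w,e)\mapsto(-w,-e)$, so
$$
M_j(w)\le m(w)\le M_j(w)+M_j(-w). \tag{6}
$$

### 2.3 The Contraction

For $0<\rho<1$, set $\sigma=(1-\rho^2)^{1/2}$ and
$$
\psi_\rho=\rho^2\psi+\sigma^2\psi_0,\qquad K_\rho=\{\psi_\rho:\psi\in K\}\subset K .
$$
The Ornstein–Uhlenbeck operator is
$$
P_\rho f(w)=\int f(\rho w+\sigma v)\,\gamma(dv).
$$
It is self-adjoint with respect to $\gamma$. Consequently, if $w'$ has density $f$ relative to $\gamma$, and $w''\sim\gamma$ independently, then $\rho w'+\sigma w''$ has density $P_\rho f$. The same holds for subprobability densities.

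**Lemma 1.** *For almost every $w$, every $j$ and every real $x$,*
$$
m(w)\,\Pi(\psi\in K_\rho\mid w)\ge\rho^{2D}P_\rho m(w), \tag{7}
$$
$$
m(w)\,\Pi(e_j>x\mid w)\ge\rho^{2D}g_j(x/\sigma)\,P_\rho M_j(w). \tag{8}
$$

*Proof.* The map $\psi\mapsto\psi_\rho$ has Jacobian $\rho^{2d}$. By (4), every measurable $G\ge0$ satisfies
$$
\int_{K_\rho}G(\psi)\pi(\psi)\,d\psi\ge\rho^{2D}\int_KG(\psi_\rho)\pi(\psi)\,d\psi. \tag{9}
$$
Draw $(w',e')$ from $\Pr_\psi$ and, independently, $(w'',e'')$ from $\Pr_{\psi_0}$. Covariances are affine in the parameter, so $\rho(w',e')+\sigma(w'',e'')$ has law $\Pr_{\psi_\rho}$. Hence $\ell_{\psi_\rho}=P_\rho\ell_\psi$, and (9) with $G(\psi)=\ell_\psi(w)$ gives (7).

The event $\rho e_j'+\sigma e_j''>x$ occurs whenever $e_j'\ge0$ and $\sigma e_j''>x$. Moreover $e_j''$ is independent of $(w',e',w'')$. So for every Borel set $B$,
$$
{\Pr}_{\psi_\rho}(w\in B,\ e_j>x)\ge g_j(x/\sigma)\int_BP_\rho\big[\ell_\psi\,{\Pr}_\psi(e_j\ge0\mid\cdot\,)\big]\,d\gamma .
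$$
Apply (9) to $G(\psi)=\Pr_\psi(w\in B,\,e_j>x)$, and enlarge $K_\rho$ to $K$ on the left. The result is (8) integrated over $B$. Thus (8) holds almost everywhere for all rational $x$. Both sides are right-continuous in $x$, so it holds for all $x$. ∎

### 2.4 Coverage Probabilities

For $f\ge0$ and $p\ne0$, write $\|f\|_p=(\int f^p\,d\gamma)^{1/p}$. We use the following theorem of Borell (1982); see also Mossel, Oleszkiewicz and Sen (2013). In every dimension, for measurable $f\ge0$, $0<p<1$ and $q>0$,
$$
\|P_\rho f\|_{-q}\ge\|f\|_p\qquad\text{if }\ \rho^2\le\frac{1-p}{1+q}. \tag{10}
$$
The inequality for unbounded $f$ follows from the bounded case by monotone convergence.

A *selection rule* is an index $J\in\{1,\dots,N\}$ that depends on the data through the residuals, meaning that $J(y+Xb)=J(y)$ for all $b$. When $r=0$ this is no restriction. In (1) with a common mean, picking the unit with the largest $y_i$, or with the largest posterior mean, is a selection rule.

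**Theorem 1.** *Under the assumptions of Section 2.1, let $J$ be any selection rule. For all $0<p<1$ and $q>0$, with $\nu=pq/(p+q)$,*
$$
\Pr\{\eta_J>Q_J(y)\}\le\Big\{\alpha\,2^{1/p}N^{1/q}\Big(\frac{1+q}{1-p}\Big)^{D}\Big\}^{\nu}. \tag{11}
$$
*Write $L=\log(1/\alpha)$. For a single target,*
$$
\Pr\{\eta>Q(y)\}\le2\exp\Big\{-\frac{L^2}{2L+16D}\Big\}, \tag{12}
$$
$$
\Pr\{\eta>Q(y)\}\le2\alpha\Big(\frac{eL}{D}\Big)^{2D}\qquad\text{if }L>D. \tag{13}
$$
*For $N$ targets and $L>D$,*
$$
\Pr\{\eta_J>Q_J(y)\}\le2\alpha\Big\{\frac{e^2L(D+L+\log N)}{D^2}\Big\}^{D}. \tag{14}
$$

*Proof.* Take $\rho^2=(1-p)/(1+q)$, and note that $\nu\le p\le\sigma^2$. Put
$$
R(w)=\frac{\rho^{-2D}m(w)}{\min_jP_\rho M_j(w)} .
$$
By (5) and (8), $g_j\{x_j(w)/\sigma\}\le\alpha R(w)$ for every $j$.

We next show that
$$
g_j(x)\le g_j(x/\sigma)^{\sigma^2}\qquad\text{for all }x. \tag{15}
$$
For $x<0$ this follows from $x/\sigma<x$. For $x\ge0$ and $\tau_j=0$ the left side vanishes. In the remaining case, let $\bar\Phi$ be the standard Normal tail function and $H=-\log\bar\Phi$. The Normal hazard satisfies $H'(x)>x$ and $H''(x)<1$. Hence $2H-xH'$, which is positive at $0$, increases on $x\ge0$. So $H(x)/x^2$ decreases there, which gives (15).

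Since $g_j\le1$ and $\nu\le\sigma^2$, we obtain $g_j\{x_j(w)\}\le\{\alpha R(w)\}^\nu$ for every $j$. The index $J$ is a function of $w$, and $e$ is independent of $w$. Therefore
$$
\Pr\{\eta_J>Q_J(y)\}\le E\max_jg_j\{x_j(w)\}\le\alpha^\nu ER^\nu. \tag{16}
$$

It remains to bound $ER^\nu$. By (7), $m\ge\rho^{2D}P_\rho m$. Then (10) gives $\rho^{2D}\|m\|_p\le\|m\|_{-q}$, and the right side is finite because $m<\infty$ almost everywhere. Thus $0<\|m\|_p<\infty$, even if the prior is improper.

By (6) and the subadditivity of $t\mapsto t^p$, we have $\|m\|_p^p\le2\|M_j\|_p^p$. A second use of (10) yields
$$
E\max_j(P_\rho M_j)^{-q}\le\sum_j\|M_j\|_p^{-q}\le N\,2^{q/p}\|m\|_p^{-q}.
$$
Since $\nu/p+\nu/q=1$, Hölder's inequality gives
$$
ER^\nu\le\rho^{-2D\nu}\,\|m\|_p^{\nu}\,\big(N\,2^{q/p}\|m\|_p^{-q}\big)^{\nu/q}
=\big(\rho^{-2D}2^{1/p}N^{1/q}\big)^\nu .
$$
With (16), this proves (11).

For $N=1$, take $p=1-\rho$ and $q=(1-\rho)/\rho$, with any $\rho\in(0,1)$. Then $\nu=(1-\rho)/(1+\rho)$, and (11) is at most $2(\alpha\rho^{-2D})^\nu$. Because $\log(1/\rho)\le(1-\rho)/\rho=2\nu/(1-\nu)$, this is at most
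$$
2\exp\{-\nu L+4D\nu^2/(1-\nu)\}.
$$
The choice $\nu=L/(L+8D)$ gives (12). The choice $\rho=D/L$, with $1-2\rho\le\nu\le1$, gives (13).

For general $N$, take $1-p=D/L$ and $q=(L+\log N)/D$. Then $1-\nu\le(1-p)+1/q$, so $\alpha^\nu N^{\nu/q}\le\alpha e^{2D}$. This gives (14). ∎

The theorem has three immediate consequences.

1. *Several selected targets.* The middle term of (16) bounds all targets at once. If the residuals are used to select a set of targets, the expected fraction of their limits that fail obeys (11) and (14). This fraction is taken as zero for an empty set.

2. *Intervals from two moments.* By Cantelli's inequality, the posterior mean plus $z$ posterior standard deviations is at least the limit $Q$ for $\alpha=1/(1+z^2)$. The moment intervals called "exact" by Morris and Tang thus have an error that tends to zero as $z$ grows, uniformly over designs. Maximum likelihood intervals do not have this property.

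3. *Universal calibration.* Each row of the table makes (11) smaller than $0.025$. Cutting off posterior probability $\alpha$ in each tail then gives a 95% confidence interval in every model with that $D$. The last column is the Normal quantile corresponding to $\alpha$.

| $D$ | $N$ | $(p,q)$ | $\alpha$ | $\bar\Phi^{-1}(\alpha)$ |
|---|---|---|---|---|
| 1 | 1 | $(5/6,\,5)$ | $6\times10^{-5}$ | 3.8 |
| 2 | 1 | $(3/4,\,3)$ | $3\times10^{-6}$ | 4.5 |
| 5 | 1 | $(3/5,\,3/2)$ | $6\times10^{-9}$ | 5.7 |
| 1 | $10^6$ | $(5/6,\,18)$ | $1.7\times10^{-5}$ | 4.1 |

The first row covers SHP in model (1) for all $V_i$, all covariates and all $k\ge r+3$. In the last row, selection among a million targets changes $\alpha$ by a factor of less than four.

### 2.5 Posterior Variances

Morris and Tang attribute the good behavior of SHP to its posterior variances being large enough. The contraction gives a sharp form of this statement. We need an inequality whose analog for finite spaces follows from the maximum diversity theorem of Leinster and Meckes (2016). Here is a direct proof.

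**Lemma 2.** *Let $P$ be a probability mixture of the operators $P_\rho$. If $f$ and $Pf$ are positive and finite almost everywhere, then $\int(f/Pf)\,d\gamma\le1$.*

*Proof.* For bounded $h$,
$$
\int hP_\rho h\,d\gamma=\int(P_{\sqrt\rho}\,h)^2d\gamma\ge\Big(\int h\,d\gamma\Big)^2,
$$
and the inequality between the outer terms passes to $P$. Let $(W,W')$ be an exchangeable pair with $W\sim\gamma$ and transition operator $P$. Put $h=\min(f/Pf,n)$ and $u=h/f\le1/Pf$. Exchangeability and $2u(W)u(W')\le u(W)^2+u(W')^2$ give
$$
\{Eh(W)\}^2\le E\{f(W)f(W')u(W)u(W')\}\le E\{f(W)f(W')u(W)^2\}=\int fu^2Pf\,d\gamma\le Eh(W).
$$
So $Eh(W)\le1$. Let $n\to\infty$. ∎

**Theorem 2.** *Under the assumptions of Section 2.1, let $\eta$ be a target whose best linear unbiased predictor has mean squared error $\tau^2>0$ at $\psi_0$. Then*
$$
E\Big\{\frac1{\Pi(\psi\in K_\rho\mid y)}\Big\}\le\rho^{-2D},\qquad E\Big\{\frac{\tau^2}{\operatorname{Var}(\eta\mid y)}\Big\}\le D+1 . \tag{17}
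$$
*For the flat prior, both bounds are attained for every $d$.*

*Proof.* The first inequality follows from (7) and Lemma 2.

For the second, let $e$ be the prediction error of Section 2.2, and put
$$
v(\psi)=\operatorname{Var}_\psi(e\mid w)=\min_b\operatorname{Var}_\psi(e-b'w).
$$
This function is concave and nonnegative, and $v(\psi_0)=\tau^2$. So $v\ge(1-t)\tau^2$ on $K_{\sqrt t}$, whence $v(\psi)\ge\tau^2\int_0^1 1\{\psi\in K_{\sqrt t}\}\,dt$. The posterior variance of $\eta$ is at least the posterior mean of $v(\psi)$. By (7),
$$
\operatorname{Var}(\eta\mid y)\ge\frac{\tau^2}{m(w)}\int_0^1t^DP_{\sqrt t}\,m(w)\,dt=\frac{\tau^2}{D+1}\,\frac{Pm(w)}{m(w)},
$$
where $P=(D+1)\int_0^1t^DP_{\sqrt t}\,dt$. Lemma 2 completes the bound.

For equality, take $K=\{\psi_j\ge0,\ \sum_j\psi_j\le1\}$ and $\psi_0=(1,0,\dots,0)$. Let $\eta\sim N[0,\psi_1]$ be independent of $y$, and let the law of $y$ be free of $\psi$. Then $\Pi(K_\rho\mid y)=\rho^{2d}$ and $\operatorname{Var}(\eta\mid y)=1/(d+1)$. ∎

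For SHP in (1) with $r=0$ and $A>0$, write $B_i=V_i/(V_i+A)$ and $s_i^2=\operatorname{Var}(\theta_i\mid y)$. Then (17) says that $E\{V_i(1-B_i)/s_i^2\}\le2$ for every design. With the maximum likelihood plug-in variance this expectation is infinite, since the estimate of $A$ is zero with positive probability.

## 3. Accuracy of the Bounds

### 3.1 The Number of Variance Components

Let $W_d(\alpha)$ be the supremum of $\Pr\{\eta>Q(y)\}$ over all models of Section 2.1 with $K=[0,\infty)^d$ and the flat prior, all single targets and all true parameters.

**Theorem 3.** *For $d\ge2$ and $\alpha<1/2$, with $L=\log(1/\alpha)$,*
$$
\frac13\exp\Big\{-\frac{2L^2}{L+d}\Big\}\le W_d(\alpha)\le2\exp\Big\{-\frac{L^2}{2L+16d}\Big\}. \tag{18}
$$
*Moreover $W_d(\alpha)\ge\bar\Phi\{L/\sqrt{2(d-1)}\}$, and*
$$
\liminf_{\alpha\to0}\frac{W_d(\alpha)}{\alpha L^{d-1}}\ge\frac1{(d-1)!}. \tag{19}
$$

*Proof.* The upper bound is (12). For the lower bounds, let $y_1,\dots,y_k$ be independent $N[0,1+T]$, with $T=A_1+\dots+A_d$. Let $\eta\sim N[0,A_1]$ be a new, independent effect from the first component. The true variances are $(1,0,\dots,0)$.

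The posterior density of $T$ is proportional to
$$
T^{d-1}(1+T)^{-k/2}\exp\{-\|y\|^2/(2+2T)\}.
$$
It is proper for $k>2d$, and concentrates at $T=1$ as $k\to\infty$, since $\|y\|^2/k\to2$. Under the posterior, $U=A_1/T$ is independent of $T$ and is $\operatorname{Beta}(1,j)$, with $j=d-1$. So $Q(y)$ converges in probability to the number $x>0$ that solves
$$
\alpha=E\,\bar\Phi(x/\sqrt U). \tag{20}
$$
The true law of $\eta$ is $N[0,1]$, so $W_d(\alpha)\ge\bar\Phi(x)$.

Since $U\le1$, we have $\bar\Phi(x)\ge\alpha$. This gives the lower bound in (18) when $L\ge d$.

Next, $\Pr(U>u)=(1-u)^j\le e^{-ju}$, so $U$ is stochastically smaller than an exponential variable with mean $1/j$. A centered Normal variable with that exponential variance has a Laplace law. Hence (20) gives $\alpha\le\frac12e^{-x\sqrt{2j}}$, and $x\le L/\sqrt{2j}$. This proves $W_d(\alpha)\ge\bar\Phi(L/\sqrt{2j})$. From $(z+t)^2/2\le z^2+t^2$ we get $\bar\Phi(z)\ge e^{-z^2}/\sqrt8$, and the lower bound in (18) follows for $L<d$.

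Finally, $\bar\Phi(z)e^{z^2/2}$ is decreasing and $1/U-1\ge1-U$. So (20) gives
$$
\alpha\le\bar\Phi(x)\,Ee^{-x^2(1-U)/2}\le\bar\Phi(x)\,j!\,(2/x^2)^j .
$$
For each $\delta\in(0,1)$ we also have $\alpha\ge\delta^j\,\bar\Phi(x/\sqrt{1-\delta})$. Thus $x^2/2\ge\{1-o(1)\}L$ as $\alpha\to0$, and (19) follows. ∎

The components in this example are confounded, but that is not essential. Append $d$ independent observations with laws $N[0,V+A_j]$, and let $V\to\infty$. The model is now identified. After normalization the extra likelihood factor is bounded in probability, uniformly in $(A_1,\dots,A_d)$, and tends to one uniformly on bounded sets. So the limit above is unchanged.

By (18), a prescribed small error can be guaranteed for all designs precisely when $\log(1/\alpha)$ is at least a suitable multiple of $\sqrt d$. For fixed $d$, (13) and (19) place the necessary power of $L$ between $d-1$ and $2d$.

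### 3.2 Selection: An Equal Variances Example

Some power of $\log N$ is needed in (14), even for SHP with equal variances.

**Theorem 4.** *In (1), take $r=0$, $V_i=1$, the flat prior and true $A=0$. Let the targets be the $N=2^k$ sums $\sum_i\pm\theta_i$. There is a selection rule for which $\Pr\{\eta_J>Q_J(y)\}\to1$ whenever $k\to\infty$ and $\alpha\sqrt{\log N}\to\infty$.*

*Proof.* Select $\eta_J=-\sum_i\operatorname{sign}(y_i)\theta_i$, whose true value is zero. Put $B=1/(1+A)$ and $\|y\|_1=\sum_i|y_i|$. Given $y$ and $B$,
$$
\eta_J\sim N[-(1-B)\|y\|_1,\ k(1-B)].
$$
The posterior of $B$ is the Gamma law with shape $k/2-1$ and rate $\|y\|^2/2$, conditioned on $B\le1$. That Gamma law is asymptotically Normal, with mean $1+O_P(k^{-1/2})$ and standard deviation of order $k^{-1/2}$. Its density is uniformly $O_P(\sqrt k)$, and its mass on $(0,1]$ is bounded away from zero in probability. So the posterior density of $B$ is uniformly $O_P(\sqrt k)$.

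Using $\bar\Phi(z)\le e^{-z^2/2}$ and $\|y\|_1/k\to\sqrt{2/\pi}$, we get
$$
\Pi(\eta_J\ge0\mid y)\le O_P(\sqrt k)\int_0^\infty e^{-t\|y\|_1^2/(2k)}\,dt=O_P(k^{-1/2}).
$$
With probability tending to one this is less than $\alpha$, and then $Q_J(y)<0$. ∎

## 4. Priors That Lose Coverage

Morris and Tang consider the priors $A^{c-1}dA$. They favor $c\le1$ on grounds of point estimation, and mention $c=1/2$ as a way to shorten conservative intervals. Common default priors behave like $c=1/2$ near zero. These include the uniform and half-Cauchy priors on a standard deviation (Gelman, 2006) and the exponential prior (Simpson et al., 2017). We show that no analog of Theorem 1 holds for these priors, or for any $c<1$, once there are enough components.

Take $d-1$ groups of $n$ independent observations, where each group has its own variance component and all share one more:
$$
y_{gi}\sim N[0,\ 1+A_g+A_d],\qquad g=1,\dots,d-1,\quad i=1,\dots,n. \tag{21}
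$$
Add one independent unit as in (1), with $y_0\mid\theta\sim N[\theta,1]$ and $\theta\sim N[0,A_1]$. All $d$ variances are identified. Let their true values all equal $1$.

**Theorem 5.** *Let $0<c<1$ and $(d-1)(1-c)\ge1$. Give the variances the prior $\prod_j\pi_j(A_j)$, where each $\pi_j(t)$ lies between two positive multiples of $t^{c-1}$ on $(0,3]$ and is bounded on $(3,\infty)$. Then the posterior is proper for $n\ge8$. For every fixed $\alpha<1/2$, the coverage of the equal-tailed credible interval for $\theta$ tends to zero as $n\to\infty$.*

*Proof.* Put $S_g=n^{-1}\sum_iy_{gi}^2$, $T_g=1+A_g+A_d$ and $h(x)=\log x+1/x-1\ge0$. The likelihood is proportional to
$$
\Lambda=\lambda(A_1)\prod_{g<d}\exp\{-n\,h(T_g/S_g)/2\},
$$
where $\lambda(t)=(1+t)^{-1/2}e^{-y_0^2/(2+2t)}\le1$. For $n=8$, $\Lambda$ is at most a constant times
$$
\prod_{g<d}T_g^{-4}\le\prod_{j\le d}(1+A_j)^{-2},
$$
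which is integrable against the prior. The same bound applies for larger $n$, so the posterior is proper.

Fix $\epsilon\in(0,1)$. Work on the event that $|y_0|\le b$ and $|S_g-3|\le b/\sqrt n$ for all $g$. For large $b$ its probability is near one, uniformly in $n$. The constants below may depend on $b$, $\epsilon$, $d$ and the prior, and $n$ is large.

First consider the region where
$$
A_d=2-t,\qquad 2/\sqrt n\le t\le1,\qquad |A_g-t|\le1/\sqrt n\quad(g<d).
$$
There $|T_g-S_g|\le(b+1)/\sqrt n$, so $\Lambda$ is bounded below. The prior density is at least a constant times $t^{-(d-1)(1-c)}\ge1/t$. The integral of $\Lambda$ against the prior is therefore at least a constant times
$$
n^{-(d-1)/2}\log n. \tag{22}
$$

Now consider the region $A_1\ge\epsilon$, in two parts.

On the part where $|T_g-3|\le\epsilon/4$ for all $g$, every variance is at most $3$, and $A_g=A_1+T_g-T_1\ge\epsilon/2$ for $g<d$. So the factors $\pi_g(A_g)$, $g<d$, are bounded. Also $h(T_g/S_g)$ is at least a constant times $(T_g-S_g)^2$. Integrating first over $A_1,\dots,A_{d-1}$ and then over $A_d$ gives $O(n^{-(d-1)/2})$.

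On the remaining part, $\sum_gh(T_g/S_g)\ge\delta$ for some $\delta>0$. Comparison with the case $n=8$ bounds the integral by $O(e^{-n\delta/2})$.

Dividing by (22) gives $\Pi(A_1\ge\epsilon\mid y)=O(1/\log n)$. Given $y$ and the variances, $\theta\sim N[ay_0,a]$ with $a=A_1/(1+A_1)$. So the posterior of $\theta$ converges in probability to the point mass at zero, and both credible limits tend to zero. The true law of $\theta$ is $N[0,1]$, so the coverage tends to zero. ∎

For $c=1/2$, three variance components suffice. Theorems 1 and 5 together give a characterization.

**Corollary.** *Let $c>0$. Under the prior $\prod_{j\le d}A_j^{c-1}$, consider the supremum of $\Pr\{\eta>Q(y)\}$ over all variance components models with a proper posterior, all single targets and all true parameters. This supremum tends to zero with $\alpha$, for every $d$, if and only if $c\ge1$.*

## 5. Conclusions

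The results support the flat prior on variances in three ways.

1. It gives a finite-sample frequency guarantee that depends only on the number of variance parameters. This applies to SHP with arbitrary unequal variances, and to multivariate, nested and crossed models.

2. The guarantee survives selection of the target from the residuals, at a cost that is polylogarithmic in the number of candidates.

3. The flat prior is the only power prior in the range $c\le1$ favored by Morris and Tang that has such a guarantee for every $d$.

The theorems do not say that a 95% credible interval has 95% coverage, and Theorem 3 shows that this can fail badly when $d$ is large. The calibration in Section 2.4 protects against the worst design, so it will be conservative for ordinary ones. We have not found the exact power of $\log(1/\alpha)$ in the worst-case error. The proofs also use the exact posterior, and it remains open whether its ADM approximation has a similar guarantee.

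## References

Borell, C. (1982). Positivity improving operators and hypercontractivity. *Math. Z.* **180** 225–234.

Chatterjee, S., Lahiri, P. and Li, H. (2008). Parametric bootstrap approximation to the distribution of EBLUP and related prediction intervals in linear mixed models. *Ann. Statist.* **36** 1221–1245.

Datta, G. S., Ghosh, M., Smith, D. D. and Lahiri, P. (2002). On an asymptotic theory of conditional and unconditional coverage probabilities of empirical Bayes confidence intervals. *Scand. J. Statist.* **29** 139–152.

Ekvall, K. O. and Bottai, M. (2025). Uniform inference in linear mixed models. arXiv:2507.19633.

Everson, P. J. and Morris, C. N. (2000). Inference for multivariate normal hierarchical models. *J. R. Stat. Soc. Ser. B* **62** 399–412.

Gelman, A. (2006). Prior distributions for variance parameters in hierarchical models. *Bayesian Anal.* **1** 515–534.

Gelman, A., Hill, J. and Yajima, M. (2012). Why we (usually) don't have to worry about multiple comparisons. *J. Res. Educ. Eff.* **5** 189–211.

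Hartigan, J. A. (2004). Uniform priors on convex sets improve risk. *Statist. Probab. Lett.* **67** 285–288.

Leinster, T. and Meckes, M. W. (2016). Maximizing diversity in biology and beyond. *Entropy* **18** 88.

Marchand, É. and Strawderman, W. E. (2006). On the behavior of Bayesian credible intervals for some restricted parameter space problems. *IMS Lecture Notes Monogr. Ser.* **50** 112–126.

Morris, C. N. (1983). Parametric empirical Bayes inference: Theory and applications. *J. Amer. Statist. Assoc.* **78** 47–55.

Morris, C. and Tang, R. (2011). Estimating random effects via adjustment for density maximization. *Statist. Sci.* **26** 271–287.

Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity. *Geom. Funct. Anal.* **23** 1062–1097.

Sen, A., Hirose, M. Y. and Lahiri, P. (2025). Reconciliation of Bayes and empirical Bayes interval estimation with application to small area estimation. arXiv:2511.13037.

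Simpson, D., Rue, H., Riebler, A., Martins, T. G. and Sørbye, S. H. (2017). Penalising model component complexity: A principled, practical approach to constructing priors. *Statist. Sci.* **32** 1–28.

Syring, N., Miguez, F. and Niemi, J. (2022). Valid predictions of random quantities in linear mixed models. arXiv:2202.01848.

Yoshimori, M. and Lahiri, P. (2014). A second-order efficient empirical Bayes confidence interval. *Ann. Statist.* **42** 1233–1261.

Zhang, T. and Woodroofe, M. (2003). Credible and confidence sets for restricted parameter spaces. *J. Statist. Plann. Inference* **115** 479–490.
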